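# Monopole concentration along minimal submanifolds of arbitrary closed manifolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $(M,g)$ be a closed connected manifold of dimension $n=m+3\ge4$, and let $\mathfrak g\to M$ be an oriented Euclidean bundle of rank three. The bracket $[\xi,\xi']=2\xi\times\xi'$ identifies its fibres with $\mathfrak{su}(2)$. For a section $\Phi$ and a metric connection $A$, set
$$E_{\varepsilon,\lambda}(\Phi,A)=\frac12\int\Big(\frac1\varepsilon|d_A\Phi|^2+\varepsilon|F_A|^2+\frac{\lambda}{2\varepsilon^3}(1-|\Phi|^2)^2\Big).$$
The coefficient of the potential is written $1/\delta$ in [B, PPS], so $\delta=2\varepsilon^3/\lambda$. Let $(\Phi^\lambda,A^\lambda)$ be the radial monopole on $\mathbb R^3$ for $E_{1,\lambda}$, and let $c_\lambda$ be its energy. Thus $c_0=2\pi$.

**Previous results.** Parise, Pigati and Stern [PPS] proved that these energies $\Gamma$-converge to codimension-three area when $\varepsilon^2\ll\delta\ll\varepsilon$. To our knowledge, the best existence theorem on closed manifolds is Badran's [B, Theorem 2]. It gives critical points concentrating on a minimal submanifold $\Gamma$, the transverse zero set of a section of $\mathfrak g$, under these hypotheses:

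- $b_1(M)=0$;
- $\Gamma$ is nondegenerate;
- $M$ is oriented and $\mathfrak g$ is trivial;
- $C_*\varepsilon^3\le\delta\le\varepsilon^{1+2\tau'}$ for a fixed $\tau'>0$.

Badran asks whether the first hypothesis can be removed. The variational method of De Philippis and Pigati [DP] treats nondegenerate submanifolds in codimensions one and two.

**New results.** We remove the first and third hypotheses, weaken the second, and extend the range to $C_*\varepsilon^3\le\delta\le2\varepsilon$.

Let $N$ be the normal bundle of $\Gamma$ and $J$ its Jacobi operator. For small $u\in\ker J$, the implicit function theorem gives a unique small normal field $h_u\in u+(\ker J)^\perp$ at which the first variation of the area of normal graphs vanishes on $(\ker J)^\perp$. Let $\mathfrak a(u)$ be the area of its graph.

Call $\Gamma$ *visible* if $0$ is an isolated critical point of $\mathfrak a$ and, over some field,
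$$H_*\big(\{\mathfrak a\le\mathfrak a(0)\},\{\mathfrak a\le\mathfrak a(0)\}\setminus\{0\}\big)\ne0 .$$
Every nondegenerate $\Gamma$ is visible. So is a degenerate $\Gamma$ for which $0$ is an isolated critical point that is a local extremum or has nonzero gradient degree.

**Theorem 1.** There is an absolute constant $\lambda_*>0$ with the following property. Let $\Gamma\subset M$ be a nonempty visible minimal submanifold, possibly disconnected, which is the transverse zero set of a section of $\mathfrak g$. Then $E_{\varepsilon,\lambda}$ has a smooth critical point $(\Phi,A)$ for all small $\varepsilon$ and all $\lambda\in[\varepsilon^2,\lambda_*]$. As $\varepsilon\to0$, uniformly in $\lambda$:

1. $\Phi$ vanishes transversally, exactly on the graph of a normal field $\nu$, and $\nu\to0$ in $C^\infty$.
2. Up to gauge, the pullback of $(\Phi,A)$ by $N_q\ni y\mapsto\exp_q(\nu(q)+\varepsilon y)$ differs from $(\Phi^\lambda,A^\lambda)$ by $o(1)$ in $C^\infty_{\rm loc}$, uniformly in $q\in\Gamma$.
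3. The energy measure minus $c_\lambda\mathcal H^m|_\Gamma$ tends weakly to zero.

The remaining topological hypothesis is necessary for conclusion 1. The proof also gives two results without potential.

**Theorem 2.** Let $M$ instead be any connected noncompact Riemannian manifold, let $\Gamma$ be compact and otherwise as in Theorem 1, and let $\Omega\supset\Gamma$ be a relatively compact open set. Then $E_{\varepsilon,0}$ has critical points on $\Omega$ satisfying 1–3.

This requires nothing at infinity. It does not give entire solutions, so it complements the noncompact result [B, Theorem 1] without containing it.

**Theorem 3.** Let $n\ge5$, and let $\Sigma^{n-3}\subset\mathbb R^n\times\mathbb R$ be a germ of a minimal submanifold at $0$ with $T_0\Sigma\subset\mathbb R^n$. On some ball about $0$ in $\mathbb R^n$ there are $\mathrm{SU}(2)$ critical points of $E_{\varepsilon,0}$ with
$$|\Phi|\le1,\qquad\int(1-|\Phi|)^2\le C\varepsilon^2,$$
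whose energy measures converge to the projection of $2\pi\mathcal H^{n-3}|_\Sigma$ to $\mathbb R^n$. The limit can be supported on a smooth submanifold that is **not minimal**.

Question 1.9 of [PPS] asks whether such a limit must be the weight of a stationary rectifiable varifold plus the density of a harmonic two-form. Theorem 3 answers it negatively for every $n\ge5$. The rate $\varepsilon^2$ is the best compatible with concentration of $\varepsilon^{-1}|d_A\Phi|^2$, since $\Delta|\Phi|^2=2|d_A\Phi|^2$. By contrast, limits of $G_2$ and Calabi–Yau monopoles of fixed topology on asymptotically conical manifolds are calibrated [L, FO].

**Method.** We regard a pair as a connection on $M\times\mathbb R$, so that the phase of the monopole becomes a fourth normal displacement. All four displacements act on the metric. The linear theory then needs only $L^2$ estimates and commutation with vector fields. The flat directions form a torus, which we treat variationally.

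Several ideas are borrowed. Moving $\Gamma$ by diffeomorphisms and projecting on each normal fibre follow [PR, B]. The rank-one change of the gauge condition is adapted from [B], whose appendix also minimises over relative phases. The norms are conormal Sobolev norms in the style of Melrose, and the argument on the torus follows [CZ]. The tilted monopoles behind Theorem 3 are Euclidean analogues of Julia–Zee dyons [JZ].

**Conventions.** All objects on a product with $\mathbb R_t$ are $t$-invariant, and integrals are over the first factor. Unlabelled norms are $L^2$ norms, and $\langle y\rangle=(1+|y|^2)^{1/2}$. Constants in $\lesssim$ may depend on the fixed geometric data and on the number of derivatives, but not on $\varepsilon$, $\lambda$ or the parameters $u,\tau$ below. Constants $C_0$ are absolute.

## 2. The monopole

Put $\sigma=y/|y|$ and
$$\Phi^\lambda=\varphi(|y|)\sigma,\qquad A^\lambda=-\tfrac14\alpha(|y|)[\sigma,d\sigma].$$
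For $\lambda>0$ we take a minimiser of $E_{1,\lambda}$ among such pairs with $\varphi,\alpha\to1$ at infinity. It exists, is a smooth critical point, and satisfies $0\le\varphi,\alpha\le1$ [TFS, R]. For $\lambda=0$ we take the BPS monopole,
$$\varphi(r)=\coth2r-\frac1{2r},\qquad\alpha(r)=1-\frac{2r}{\sinh 2r}.$$

We use two classical facts [T, AH]. First, a pair of mass one and charge one has $E_{1,0}\ge2\pi$, with equality only for translates of the BPS monopole, up to gauge. Second, the $L^2$ solutions of its linearised Bogomolny equation in Coulomb gauge form a four-dimensional space.

Let $D$ and $F^\lambda$ be the exterior covariant derivative and curvature of $A^\lambda+\Phi^\lambda dt$ on $\mathbb R^4$. Let $e_1,\dots,e_4=\partial_t$ be the standard basis, and put $Z_j=\iota_{e_j}F^\lambda$. By symmetry, the $Z_j$ are mutually orthogonal for every radial weight. Stationarity under dilations gives $\|Z_j\|^2=c_\lambda$ for $j\le3$. When $\lambda=0$, the Bogomolny equation also gives $\|Z_4\|^2=c_0$. The field equations read
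$$D^*Z_j=0\quad(j\le3),\qquad D^*Z_4=\lambda(\varphi^2-1)\Phi^\lambda .$$

Let $W_j$ be $Z_j$ times a fixed radial bump supported in $|y|<1$, normalised so that $\langle W_j,Z_k\rangle=\delta_{jk}$. For an $\mathfrak{su}(2)$-valued one-form $a$ on $\mathbb R^4$, put
$$Pa=\sum_j\langle a,W_j\rangle e_j,\qquad Q_\lambda(a)=\operatorname{Hess}E_{1,\lambda}(a,a)+\|D^*a\|^2 .$$

**Lemma 4.** For $0\le\lambda\le\lambda_*$, with $\lambda_*$ small, the following hold.

(a) The monopoles are bounded in $C^\infty_{\rm loc}$ and converge to the BPS monopole as $\lambda\to0$. For $r\ge1$,
$$|\partial_r^k(1-\alpha)|\lesssim e^{-r},\qquad|\partial_r^k(1-\varphi)|\lesssim r^{-1-k}e^{-\sqrt\lambda r/4}.$$

(b) $\|\langle y\rangle D^*Z_4\|\le C_0\lambda^{1/4}$. Hence $|\langle D\zeta,Z_4\rangle|\le C_0\lambda^{1/4}\|D\zeta\|$ for compactly supported $\zeta$.

(c) For compactly supported $a$,
$$\|\nabla a\|^2+\|[\Phi^\lambda,a]\|^2+\|a/\langle y\rangle\|^2+\lambda\|\langle\Phi^\lambda,a(e_4)\rangle\|^2\le C_0\big(Q_\lambda(a)+|Pa|^2\big).$$

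*Proof.* (a) Comparison with a fixed pair bounds $c_\lambda$ for $\lambda\le1$. In dimension three, gauge fixing [U] and elliptic regularity then bound all covariant derivatives of $\Phi^\lambda$ and $F^\lambda$ locally. Since $A^\lambda$ is in radial gauge, the pairs are bounded in $C^\infty_{\rm loc}$.

The bound on $\int r^2\varphi'^2dr$ gives $1-\varphi\lesssim r^{-1/2}$. With $K=1-\alpha$, the equations are
$$K''=\Big(4\varphi^2-\frac{1-K^2}{r^2}\Big)K,\qquad\big(-\Delta+\lambda\varphi(1+\varphi)\big)(1-\varphi)=\frac{2K^2\varphi}{r^2}.$$
Outside a fixed ball $K''\ge K$, so $K\lesssim e^{-r}$. There also $\varphi(1+\varphi)\ge1$, so $1-\varphi$ lies below a fixed multiple of the supersolution $(2e^{-\sqrt\lambda r}-e^{-2r})/r$. The derivative bounds follow by differentiating the first equation on unit intervals, and the second on $[r/2,2r]$ rescaled to unit size.

Cutting off the tail of the BPS Higgs field shows that $\limsup_{\lambda\to0}c_\lambda\le2\pi$. Every limit as $\lambda\to0$ is therefore a radial pair of mass one, charge one and energy at most $2\pi$. It is the BPS monopole.

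(b) By (a), $\|\langle y\rangle D^*Z_4\|^2\lesssim\lambda^2\int e^{-\sqrt\lambda|y|/2}dy\lesssim\lambda^{1/2}$. The second claim follows from the Kato and Hardy inequalities.

(c) First let $\lambda=0$, and let $\mathcal H$ be the completion for $\|\nabla a\|^2+\|[\Phi^0,a]\|^2$. This norm controls $\|a/\langle y\rangle\|$ and $\|a\|_{L^6}$. By the Weitzenböck formula, $Q_0$ is the squared norm plus a zeroth-order term whose integrand is at most
$$C\langle y\rangle^{-2}|a|\big(|[\Phi^0,a]|+|a|/\langle y\rangle\big).$$
That term is compact on $\mathcal H$. By the Bogomolny decomposition $Q_0\ge0$, and its null vectors solve the linearised Bogomolny equation in Coulomb gauge.

Let $a$ be a null vector. Its part perpendicular to $\sigma$ is in $L^2$. Since $D\sigma$ decays exponentially, $\langle a,\sigma\rangle$, cut off near $0$, solves a constant-coefficient Dirac system with right side in $L^{6/5}$. The fundamental solution is $O(|y|^{-2})$, so the Hardy–Littlewood–Sobolev inequality and Liouville's theorem give $a\in L^2$. Thus $a\in\operatorname{span}(Z_j)$, where $P$ is injective. This proves (c) for $\lambda=0$.

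By (a), the forms $Q_\lambda+|P\cdot|^2$ without their potential terms converge in operator norm on $\mathcal H$ as $\lambda\to0$. The potential contributes
$$2\lambda\|\langle\Phi^\lambda,a(e_4)\rangle\|^2-\int\lambda(1-\varphi^2)|a(e_4)|^2 .$$
Since $\lambda(1-\varphi^2)\lesssim\sqrt\lambda\langle y\rangle^{-2}$, (c) follows for small $\lambda$. ∎

## 3. A penalised functional

### 3.1 The background

Identify a tube $U=\{r<4r_0\}$ with a disc bundle in $N$ by the normal exponential map. Write its points as $(q,z)$, with $r=|z|$ and $\pi(q,z)=q$. Take $r_0$ so small that the volume density relative to $dq\,dz$ lies in $[\frac12,2]$. Extend $r$ smoothly with $r\ge4r_0$ outside $U$, and put
$$\rho=(\varepsilon^2+r^2)^{1/2}.$$
Fix a cutoff $\chi(r)$ equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$.

The derivative of the defining section is an isomorphism $N\to\mathfrak g|_\Gamma$. Its orthogonal polar factor identifies $\mathfrak g$ with $\pi^*N$ near $\Gamma$, and the section then has positive inner product with $z\neq0$. For small $r_0$, interpolation gives a unit section $\sigma$ over $M\setminus\Gamma$ equal to $z/|z|$ on $U$. Choose a metric connection $\nabla'$ on $\mathfrak g$ equal to the pulled-back normal connection on $U$.

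Choose two finite-dimensional spaces of closed one-forms on $M$:

- $B_0$ consists of forms vanishing on $U$, and maps isomorphically onto $H^1(M,U;\mathbb R)$.
- $B_1$ consists of forms with $\omega=\pi^*(\omega|_\Gamma)$ on $U$, and maps isomorphically onto the image of $H^1(M;\mathbb R)$ in $H^1(\Gamma;\mathbb R)$.

By the exact sequence of the pair, $B_0\oplus B_1$ maps onto $H^1(M;\mathbb R)$. Also, every locally constant function on $U$ extends to a function $\vartheta$ on $M$ with $d\vartheta\in B_0$.

For a connection $\mathbf A=A+\Psi\,dt$ and a metric $H$ on $M\times\mathbb R$, with volume density $dv_H\,dt$, define
$$\mathcal E(\mathbf A;H)=\varepsilon\int_M\Big(\tfrac12|F_{\mathbf A}|_H^2+\tfrac14\kappa^2(|\Psi|^2-\varepsilon^{-2})^2\Big)dv_H .$$
For $H=G:=g+dt^2$, $\kappa^2=\lambda$ and $\Phi=\varepsilon\Psi$, this is $E_{\varepsilon,\lambda}$. We allow two potentials:

- **(P1)** $\kappa=\sqrt\lambda$, with $\varepsilon^2\le\lambda\le\lambda_*$.
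- **(P2)** $\lambda=0$ and $\kappa=\varepsilon v$, where $v\not\equiv0$ is a fixed smooth function vanishing on $U$.

Put $\varphi_\varepsilon=1-\chi\cdot(1-\varphi(r/\varepsilon))$, and define $\alpha_\varepsilon$ likewise. For $\tau\in B_0$, set
$$\Phi_0=\varphi_\varepsilon\sigma,\qquad\Psi_0=\Phi_0/\varepsilon,\qquad\mathbf A_0=\nabla'-\tfrac14\alpha_\varepsilon[\sigma,\nabla'\sigma]+\tau\sigma+\Psi_0\,dt .$$
Write $F_0$ and $d_0$ for its curvature and exterior derivative, $d_0^*$ for the $G$-adjoint, and $\nabla$ for its covariant derivative along $M$.

The section $\sigma$ is parallel outside $U$. If $\tau'\in B_0$ has relative periods in $2\pi\mathbb Z$, the gauge transformation $\exp(\sigma\int\tau')$, taken to be the identity on $U$, carries the background for $\tau$ to that for $\tau+\tau'$. Everything below is equivariant under these transformations. Hence $\tau$ ranges over a compact torus $\mathbb T$.

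### 3.2 Norms

Choose a finite family $\mathcal V$ of vector fields as follows. In finitely many charts of $\Gamma$ with orthonormal frames of $N$, take $\partial_{q^i}$ and $\rho\,\partial_{z^j}$. Multiply them by a partition of unity in $q$ and by a radial cutoff supported in $U$ and equal to $1$ for $r\le3r_0$. Add fields supported in $\{r>2r_0\}$ that span $TM$ on $\{r\ge3r_0\}$. On $\{r\le2r_0\}$, each $V\in\mathcal V$ projects to a field $\bar V$ on $\Gamma$.

Define $H^j$ by
$$\|f\|_j^2=\sum_{l\le j}\ \sum_{V_1,\dots,V_l\in\mathcal V}\|\nabla_{V_1}\cdots\nabla_{V_l}f\|^2 .$$
For tensors on $M$, the notation $f=O(\varepsilon^a\rho^b)$ includes the same bound for all these derivatives.

Cover $U$ with bounded overlap by boxes of size about $1$ in $q$ and about $\rho$ in $z$, and cover the rest of $M$ by fixed charts. Then $\|f\|_j^2$ is comparable to the sum of $\rho^3$ times the squared Sobolev norms on the rescaled boxes. Fix an integer $s\ge n+2$. The Sobolev embedding and algebra property on each box give
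$$|f|\lesssim\rho^{-3/2}\|f\|_s,\qquad\|\rho^{3/2}ff'\|_s\lesssim\|f\|_s\|f'\|_s. \tag{1}$$
For $f$ supported in $\{r\le2r_0\}$ and $k$ defined on $\Gamma$, they also give
$$\|f\,\pi^*k\|_s\lesssim\|f\|_s\|k\|_{H^s(\Gamma)},\qquad\Big\|\int ff'\,dz\Big\|_{H^s(\Gamma)}\lesssim\|f\|_s\|f'\|_s. \tag{2}$$

In a local frame write $\nabla'=d+\Omega_i\,dq^i$. For $r\le r_0$, the background differs from the rescaled monopole by
$$\big(\Omega_i-\alpha_\varepsilon(\Omega_i-\langle\Omega_i,\sigma\rangle\sigma)\big)dq^i=O(1).$$
The bracket of this form with $\Psi_0$ is $(1-\alpha_\varepsilon)[\Omega_i,\Psi_0]dq^i=O(\rho^{-1})$. Put $F^\varepsilon=\varepsilon^{-2}F^\lambda(z/\varepsilon)$, which has only $(z,t)$-components, and $Z_j^\varepsilon=\iota_{e_j}F^\varepsilon$. Lemma 4(a) gives
$$\begin{gathered}F_0=\chi F^\varepsilon+O(\rho^{-1})=O(\rho^{-2}),\\ 1-|\Phi_0|^2=O(\varepsilon/\rho),\qquad\kappa(|\Psi_0|^2-\varepsilon^{-2})=O(\rho^{-2}).\end{gathered} \tag{3}$$

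For a $\mathfrak g$-valued one-form $a$ on $M\times\mathbb R$, put $\psi=a(\partial_t)$ and
$$\mathcal Da=\varepsilon^{1/2}\big(\nabla a,\ [\Psi_0,a],\ a/\rho,\ \kappa\langle\Psi_0,\psi\rangle\big).$$
We have $a=\langle a,\Phi_0\rangle\Phi_0+a^\flat$, where $a^\flat=-\frac14[\Phi_0,[\Phi_0,a]]+(1-|\Phi_0|^2)a$. Thus, as pointwise linear expressions in $\mathcal Da$,
$$a=O(\varepsilon^{-1/2}\rho)\mathcal Da,\qquad a^\flat=O(\varepsilon^{1/2})\mathcal Da,\qquad\kappa\langle\Phi_0,\psi\rangle=O(\varepsilon^{1/2})\mathcal Da. \tag{4}$$
For $V\in\mathcal V$ we have $\nabla V=O(1)$, $V\rho=O(\rho)$ and $V\kappa=O(\varepsilon)$. By (3), also $\iota_VF_0=O(\rho^{-1})$, which includes $\nabla_V\Psi_0$. Hence
$$[\mathcal D,\nabla_V]=O(1)\mathcal D. \tag{5}$$

### 3.3 The unknowns

For a small section $h=(h^N,h^4)$ of $N\oplus\mathbb R$ and $\omega\in B_1$, set
$$T_{h,\omega}(q,z,t)=\Big(q,\ z+\chi h^N(q),\ t+\chi h^4(q)+\textstyle\int\omega\Big).$$
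Outside $U$ only the shift of $t$ by $\int\omega$ remains. The primitive is defined locally up to a constant, so $T_{h,\omega}$ acts unambiguously on $t$-invariant objects.

Call $h$ *admissible* if $h^N\perp\ker J$ and $h^4$ has mean zero on each component of $\Gamma$. We use two kinds of data:

- **(A)** $u\in\ker J$, $G_u=G$, and $h_u$ is the family of §1, with $h_u^4=0$.
- **(B)** (P2) holds and $\ker J=0$. For $u\in\mathbb R$ near $0$, we are given smooth families of metrics $G_u$ and sections $h_u$, with $G_0=G$ and $h_0=0$. The volume of $\Gamma\times\{0\}$ for $T_{h_u+h,\omega}^*G_u$ is stationary at $(h,\omega)=0$.

In case (A) this stationarity holds among admissible $h$.

A metric $H$ induces along $\Gamma$ a quotient metric $H^\perp$ on $T(M\times\mathbb R)/T\Gamma=N\oplus\mathbb R$. For $H=T_{h_u,0}^*G_u$, let $\Lambda_u$ be the unique automorphism of $N\oplus\mathbb R$ that fixes $e_4$, induces a positive symmetric map on the quotient $N$, and makes $\Lambda_u^*H^\perp$ conformal to the standard metric. Put
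$$S_u(q,z,t)=\big(q,(z,t)+\chi(\Lambda_u-1)z\big),\qquad G_{u,h,\omega}=(T_{h_u+h,\omega}\circ S_u)^*G_u .$$
Then $G_{u,0,0}^\perp$ is conformal to the standard metric. In case (A) it equals the standard metric, and $G_{u,0,0}$ is a product with $dt^2$.

The unknown is $x=(h,\omega,a)$. Put $\mathcal Dx=(h,\nabla h,\omega,\mathcal Da)$ and $\|x\|_j=\|\mathcal Dx\|_j$, using ordinary Sobolev norms on $\Gamma$. Let $X^j$ be the space of such $x$ with $h$ admissible.

Fix a smooth $\varpi\ge0$ supported outside $\bar U$ with $\|\varpi\|=1$, and an orthonormal basis $(\beta_l)$ of harmonic one-forms on $M$. Define
$$\gamma(a)=d_0^*a-\langle d_0^*a,\varpi\sigma\rangle_{L^2}\,\varpi\sigma,\qquad\Pi a=\big(\varepsilon^{1/2}\langle a,\Phi_0\beta_l\rangle_{L^2}\big)_l,$$
$$Pa(q)=\varepsilon^{-2}\sum_j e_j\int_{N_q}\big\langle a|_{N_q\times\mathbb R},W_j(z/\varepsilon)\big\rangle dz .$$
By rotational equivariance, $Pa$ is a section of $N\oplus\mathbb R$. With $\|p\|_\varepsilon^2=\int_\Gamma(|p|^2+\varepsilon^2|\nabla p|^2)$, set
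$$\mathcal G(u,\tau,x)=\mathcal E(\mathbf A_0+a;G_{u,h,\omega})+\tfrac12\big(\varepsilon\|\gamma(a)\|^2+\|Pa\|_\varepsilon^2+|\Pi a|^2\big).$$
Let $Q$ be its Hessian in $x$ at $(u,x)=0$.

Call an operator *regular* if it is a finite sum of compositions of the following:

- multiplication by $O(1)$ tensors on $M$, or by tensors on $\Gamma$ with all derivatives bounded;
- maps $k\mapsto\Xi\,\pi^*k$ and their adjoints, where $\Xi=O(\varepsilon^{1/2}\rho^{-2})$ is supported in $\{r\le2r_0\}$;
- finite-rank maps whose kernels are bounded in every $H^j$.

Since $\int\varepsilon\rho^{-4}dz\lesssim1$, regular operators are uniformly bounded on every $H^j$. Let $\nabla_V$ act as $\nabla_{\bar V}$ on $\Gamma$ and as zero on $B_1$. Its commutator with a regular operator is then regular.

**Lemma 5.** On a fixed ball of parameters $u$ and $x\in X^s$,
$$d_x\mathcal G[x']=\langle f(u,x),\mathcal Dx'\rangle .$$
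Both $\mathcal G$ and the $H^s$-valued map $f$ are smooth in $(u,x)$, with uniformly bounded derivatives. Moreover $Q(x,x')=\langle\mathcal M\mathcal Dx,\mathcal Dx'\rangle$ with $\mathcal M$ regular.

*Proof.* Write $\mathcal E=\frac12\int_M\Theta(\mathcal R(a),\mathcal R(a))$, where
$$\mathcal R(a)=\varepsilon^{1/2}\Big(F_{\mathbf A_0+a},\ \tfrac1{\sqrt2}\kappa(|\Psi_0+\psi|^2-\varepsilon^{-2})\Big).$$
The bilinear form $\Theta$ is independent of $\varepsilon$. It depends smoothly on the point, on $u$ and $\omega$, and, for $r\le2r_0$, on the one-jet of $h$ at $q$. Since $[\Phi_0,\Phi_0]=0$, (3) and (4) give
$$\begin{gathered}\mathcal R(a)=\mathcal R_0+\mathcal R_1\mathcal Da+\mathcal R_2(\mathcal Da,\mathcal Da),\\ \mathcal R_0=O(\varepsilon^{1/2}\rho^{-2}),\qquad\mathcal R_1=O(1),\qquad\mathcal R_2=O(\varepsilon^{1/2}\rho)=O(\rho^{3/2}).\end{gathered} \tag{6}$$
In particular $\|\mathcal R_0\|_s\lesssim1$. The assertions for $\mathcal E$ follow by differentiating and applying (1) and (2). Each of $\varepsilon^{1/2}\gamma(a)$, $Pa$, $\varepsilon\nabla Pa$ and $\Pi a$ is a regular operator applied to $\mathcal Da$, which handles the penalties. ∎

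### 3.4 The error

For a constant metric $H^\perp$ on $\mathbb R^4$, let $e(H^\perp)$ be the energy of the fixed connection $A^\lambda+\Phi^\lambda dt$. Put
$$I_u(h,\omega)=\int_\Gamma e(H^\perp)\,d\mathrm{vol}_{H|_\Gamma},\qquad H=G_{u,h,\omega}.$$
By (3) and $\Theta(q,z)-\Theta(q,0)=O(\rho)$, the fibre integral of the density of $\mathcal E(\mathbf A_0;H)$ differs from the integrand of $I_u$ by at most
$$C\varepsilon\int_{r<4r_0}\rho^{-3}dz\lesssim\varepsilon|\log\varepsilon|. \tag{7}$$
The same bound holds for all derivatives in $q,u,\omega$ and the one-jet of $h$. The complement of $U$ contributes $O(\varepsilon)$.

Let $H^{jk}$ denote the inverse of $H^\perp$. At the standard metric,
$$\delta e=\tfrac12\big(\langle Z_j,Z_k\rangle-c_\lambda\delta_{jk}\big)\delta H^{jk}=\tfrac12(\|Z_4\|^2-c_\lambda)\,\delta H^{44}.$$
For $\lambda=0$ this vanishes, and $e$ is conformally invariant. In case (A), $H^{44}=1+O(|w|^2)$, where $w=dh^4+\omega|_\Gamma$. So in both cases $e(H^\perp)$ is stationary at $(h,\omega)=0$, with value $c_\lambda$. Hence $dI_u(0,0)$ vanishes on admissible variations, and $I_u(0,0)$ is $c_\lambda$ times the $G_u$-volume of the graph of $h_u$.

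At $u=0$, the Fermi expansion shows that $H^\perp$ is standard up to second-order terms, and $H^{44}=1+|w|^2$ up to third-order terms. The volume of $\Gamma\times\{0\}$ is $\operatorname{Area}(h^N)+\frac12\int|w|^2$ up to third-order terms. Therefore
$$\operatorname{Hess}I_0=c_\lambda\,\delta^2\!\operatorname{Area}(h^N,h^N)+\|Z_4\|^2\int_\Gamma|w|^2. \tag{8}$$

**Lemma 6.** On $X^0$ we have $d_x\mathcal G(u,\tau,0)=\langle f_0,\mathcal D\,\cdot\rangle$ with $\|f_0\|_s\lesssim\varepsilon^{1/2}$.

*Proof.* The derivatives in $(h,\omega)$ are covered by (7) and the stationarity of $I_u$.

For the derivative in $a$, split the test field by a fixed partition of unity. Where $r\ge r_0/2$ we have $\mathcal R_0=O(\varepsilon^{1/2})$. In a chart with $r<r_0$, replace $\mathbf A_0$ by the rescaled monopole and $G_{u,0,0}(q,z)$ by $H=G_{u,0,0}(q,0)$. Then integrate the $q$-derivatives of the test field by parts. Each of these operations contributes $O(\varepsilon^{1/2}\rho^{-1})$ to $f_0$, and such a term has $H^s$ norm $\lesssim\varepsilon^{1/2}$.

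What remains is, for each $q$, the first variation of the monopole pulled back to $T_q\Gamma\times\mathbb R^4$, with the constant metric $H$, under a variation constant along $T_q\Gamma$. This space is isometric to the product of $T_q\Gamma$ and $(\mathbb R^4,H^\perp)$. The monopole is critical for $H^\perp$; in case (B) this follows from conformal invariance. So the remainder vanishes. ∎

## 4. The linear theory

Put $|x|^2=\|h\|^2+|\omega|^2+\varepsilon\|a\|^2$.

**Lemma 7.** For small $\varepsilon$ and all $x$, with $h$ not necessarily admissible,
$$Q(x,x)\ge c\|x\|_0^2-C|x|^2 .$$

*Proof.* **The flat model.** Consider $\mathbb R^m\times\mathbb R^3$ with $\varepsilon=1$ and $\omega=0$, the pulled-back monopole, and the penalty $\|d_0^*a\|^2+\|Pa\|_{H^1}^2$. Write $a=a_N+\sum a_i\,dq^i$ and $\partial_i=\partial_{q^i}$. The vectors $\partial_i-\partial_ih^je_j$ and $e_j$ are orthonormal for the sheared metric, and its volume form is unchanged. With norms taken on $\mathbb R^3$, the Hessian is the integral over $\mathbb R^m$ of
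$$\begin{aligned}&\operatorname{Hess}E_{1,\lambda}(a_N,a_N)+\sum_i\|\partial_ia_N-Da_i-\partial_ih^jZ_j\|^2+\sum_{i<l}\|\partial_ia_l-\partial_la_i\|^2\\&\quad+\Big\|D^*a_N-\sum_i\partial_ia_i\Big\|^2+|Pa|^2+\sum_i|\partial_iPa|^2 .\end{aligned} \tag{9}$$
The two cross terms between $a_N$ and $a_i$ cancel on integration by parts. Put $\xi_i=\partial_ia_N-\partial_ih^jZ_j$. Since $D^*Z_j=0$ for $j\le3$, we may replace (9) by
$$Q_\lambda(a_N)+|Pa|^2+\sum_i\Big(\|\xi_i\|^2+|\partial_iPa|^2+\|Da_i\|^2+2\partial_ih^4\langle Da_i,Z_4\rangle\Big)+\sum_{i,l}\|\partial_ia_l\|^2 .$$
Now $\partial_ih=\partial_iPa-P\xi_i$. So the positive terms control $|\partial_ih|^2$, and then $\|\partial_ia_N\|^2$. Lemma 4(b) absorbs the remaining cross term when $\lambda_*$ is below an absolute constant. Lemma 4(c) and Hardy's inequality give coercivity in the full norm. By scaling, this holds for every $\varepsilon$.

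**Localisation.** Terms of $Q$ containing $\omega$, undifferentiated $h$, $\Pi$ or $\varpi$ are at most $C|x|\|x\|_0$; for $\varpi$, integrate by parts. Fix a small $\eta$, and choose smooth functions with $\chi_{\rm out}^2+\sum\chi_l^2=1$ as follows. The function $\chi_{\rm out}$ vanishes for $r<\eta$. Each $\chi_l$ is supported within distance $3\eta$ of a point of $\Gamma$, and depends only on $q$ for $r<\eta$.

Multiply $a$ by these functions and $h$ by their restrictions to $\Gamma$. The sum of the values of $Q$ on the pieces differs from $Q(x,x)$ by at most
$$C_\eta\big(|x|\|x\|_0+\varepsilon^{1/2}\|x\|_0^2\big).$$
Indeed, derivatives of the cutoffs give the first term. The kernel coupling $h$ to $a$ is $O(\varepsilon^{1/2})$ on $r\ge\eta$, which gives the second.

On the outer piece, the Weitzenböck formula for $d_0+d_0^*$ and (3) give the required inequality. On an inner piece $x_l$, choose coordinates in which the metric is within $C\eta$ of the Euclidean one. The connection differs from the model by $O(1)$ and the curvature by $O(\rho^{-1})$. So $Q$ differs from the flat form by at most
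$$C(\eta+\varepsilon^{1/2})\|x_l\|_0^2+C|x_l|\|x_l\|_0 .$$
Choose $\eta$ and then $\varepsilon$ small, and sum. ∎

**Proposition 8.** For small $\varepsilon$ and every $f\in H^s$, there is a unique $x=\mathcal Lf\in X^s$ with $Q(x,\cdot)=\langle f,\mathcal D\,\cdot\rangle$ on $X^0$. It satisfies $\|x\|_s\lesssim\|f\|_s$.

*Proof.* We first show that $\|x\|_0\lesssim\|Q(x,\cdot)\|_{(X^0)^*}$. Since $Q$ is symmetric, this gives solvability in $X^0$.

If the estimate fails, there are $\varepsilon_k\to0$ and $x_k\in X^0$ with $\|x_k\|_0=1$ and $Q(x_k,\cdot)\to0$. Pass to a subsequence along which $\lambda_k$, $\tau_k$ and the monopoles converge. By Lemma 7, it suffices to prove $|x_k|\to0$.

**Step 1: the exterior limit.** By (3), the real forms $b_k=\varepsilon^{1/2}\langle a_k,\Phi_0\rangle$ are bounded in $H^1(M)$. By (4), $\|\varepsilon^{1/2}a_k-b_k\Phi_0\|\lesssim\varepsilon$. Let $b=\beta+b_4\,dt$ be a weak limit of $b_k$; the convergence is strong in $L^2$.

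Since $\|(\kappa/\varepsilon)b_k(\partial_t)\|\le1$, we have $b_4=0$ if $\kappa/\varepsilon\to\infty$. Otherwise we may assume $\kappa/\varepsilon\to\bar\kappa\not\equiv0$.

Test with $a'=\varepsilon^{-1/2}b'\Phi_0$, where $b'$ is smooth and supported off $\Gamma$. When $\kappa/\varepsilon\to\infty$, take $b_4'=0$ and omit the scalar terms below. On the support of $b'$ we have $\mathcal R_0=O(\varepsilon^{1/2})$ and $\nabla\Phi_0=O(\varepsilon)$. The limit equation is therefore
$$\langle d\beta,d\beta'\rangle+\langle(d^*\beta)^\circ,d^*\beta'\rangle+\sum_l\langle\beta,\beta_l\rangle\langle\beta',\beta_l\rangle+\langle db_4,db_4'\rangle+2\langle\bar\kappa b_4,\bar\kappa b_4'\rangle=0,$$
where $^\circ$ is the projection orthogonal to $\varpi$.

As $\Gamma$ has zero $H^1$ capacity, we may take $b'=b$. This gives $b_4=0$, $d\beta=0$, $\beta\perp\beta_l$ and $d^*\beta\in\mathbb R\varpi$. Integrating the last relation gives $d^*\beta=0$. Hence $b=0$ and $\varepsilon^{1/2}\|a_k\|\to0$.

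**Step 2: the interior limit.** Let $(h,\omega)$ be a weak limit of $(h_k,\omega_k)$, and put $w=dh^4+\omega|_\Gamma$. The tangential components of $\varepsilon a_k(q,\varepsilon y)$ have a local weak limit $\zeta=(\zeta_i)$ on $N$, with $D\zeta$ and $\zeta/\langle y\rangle$ in $L^2$. The rescaled derivatives $\varepsilon\partial_i(\varepsilon a_k(q,\varepsilon y))$ are bounded in $L^2$ and tend to zero as distributions, hence weakly.

Test with smooth admissible $(h',\omega')$ and the tangential form $a'=\varepsilon^{-1}\zeta'(q,z/\varepsilon)$, where $\zeta'$ is smooth and compactly supported. By (7), the terms involving only $(h_k,\omega_k)$ and $(h',\omega')$ converge to the polarisation of (8).

In each remaining term one factor is $\mathcal R_0$ or $\mathcal Da'$. These concentrate in $L^2$ at scale $\varepsilon$, so we may evaluate the metric coefficients at $z=0$. There the first variation of $G_{0,h,\omega}$ is the shear by $(\nabla h^N,w)$ plus a tensor on $T\Gamma$. That tensor is traceless by minimality. It does not contribute, because $F^\varepsilon$ has no tangential components.

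So the remaining terms are those of (9), in which the rescaled tangential derivatives of $a_k$ and $a'$ disappear in the limit. We obtain
$$c_\lambda\,\delta^2\!\operatorname{Area}(h^N,h'^N)+\int_\Gamma\sum_i\langle D\zeta_i+w_iZ_4,\ D\zeta_i'+w_i'Z_4\rangle=0 .$$
Since $h^N\perp\ker J$, it follows that $h^N=0$. By density we may test with the limit itself, which gives $D\zeta_i=-w_iZ_4$. Lemma 4(b) then yields
$$|w_i|\|Z_4\|^2\le C_0\lambda^{1/4}|w_i|\|Z_4\| ,$$
so $w=0$. Since $B_1$ injects into $H^1(\Gamma)$, we get $\omega=0$, and admissibility gives $h^4=0$. Thus $|x_k|\to0$.

**Step 3: derivatives.** Admissibility consists of finitely many smooth $L^2$ constraints. Their multipliers are bounded by $C(\|x\|_0+\|f\|_0)$ and can be added to $f$. It therefore suffices to prove
$$\|x\|_j\lesssim\|f\|_j+\|x\|_0 \tag{10}$$
for the equation with no constraints on the solution or the test field.

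By (5) and Lemma 5, integration by parts gives
$$Q(\nabla_Vx,\cdot)=\langle f',\mathcal D\,\cdot\rangle,\qquad f'=\nabla_Vf+O(1)f+\mathcal M'\mathcal Dx,$$
with $\mathcal M'$ regular. Also $|\nabla_Vx|\lesssim\|x\|_0$. Lemma 7 now proves (10) for $j=1$. The differentiation is justified by difference quotients along the flow of $V$, using parallel transport.

If (10) holds for $j$, then $\|f'\|_j\lesssim\|f\|_{j+1}+\|x\|_0$. Applying (10) to each $\nabla_Vx$ proves it for $j+1$. ∎

## 5. Reduction to finitely many variables

By Lemma 5 and Proposition 8, the map $x\mapsto x-\mathcal Lf(u,x)$ has uniformly bounded second derivatives. Its $x$-derivative vanishes at $(u,x)=0$. By Lemma 6, its value at $x=0$ is $O(\varepsilon^{1/2})$. For $u$ in a fixed small ball and $\varepsilon$ small, it is therefore a contraction of a fixed small ball in $X^s$.

Its fixed point $x(u,\tau)$ depends smoothly on the parameters and satisfies
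$$d_x\mathcal G=0,\qquad\|x\|_s\lesssim\varepsilon^{1/2}. \tag{11}$$
By uniqueness, $\mathcal F(u,\tau)=\mathcal G(u,\tau,x(u,\tau))$ descends to $\tau\in\mathbb T$. In case (A), Lemma 5, (7) and (11) give
$$|\mathcal F-c_\lambda\mathfrak a|+|\partial_u\mathcal F-c_\lambda\,d\mathfrak a|\lesssim\varepsilon^{1/2}. \tag{12}$$
Put $\mathbf A=\mathbf A_0+a$ and $\Psi=\Psi_0+\psi$. By the Sobolev embedding used for (1), together with (3) and (4), the following hold with $s-n$ derivatives:
$$\begin{gathered}a=O(\rho^{-1/2}),\qquad a^\flat=O(\varepsilon\rho^{-3/2}),\qquad[\Psi_0,a]=O(\rho^{-3/2}),\\ F_{\mathbf A}=\chi F^\varepsilon+O(\rho^{-3/2}).\end{gathered} \tag{13}$$

**Proposition 9.** Let $\varepsilon$ and $u$ be small. Suppose $\partial_\tau\mathcal F=0$ at $(u,\tau)$, and in case (A) also $\partial_u\mathcal F=0$. Then $\mathbf A$ is a critical point of $\mathcal E(\cdot\,;G_{u,h,\omega})$.

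*Proof.* Put $\gamma=\gamma(a)$, $p=Pa$ and $\mu=\Pi a$. By (11), the negative first variation of $\mathcal E$ in the connection is
$$\ell(a')=\varepsilon\langle d_0\gamma,a'\rangle+\langle p,Pa'\rangle_\varepsilon+\mu\cdot\Pi a' . \tag{14}$$
We show that the three numbers
$$L_1=\varepsilon^{3/2}\|d_0\gamma\|,\qquad L_2=\|p\|_\varepsilon,\qquad L_3=\varepsilon|\mu|$$
vanish, by testing (14) on symmetries of $\mathcal E$. Below, $o(1)$ refers to $(\varepsilon,u)\to0$.

**Two preliminary estimates.** On the connected set $M\setminus U$ the section $\sigma$ is parallel, and $\int\varpi\langle\gamma,\sigma\rangle=0$. The term $[\Psi_0,\gamma]$ of $d_0\gamma$ controls the part of $\gamma$ perpendicular to $\sigma$. The Poincaré and trace inequalities thus bound $\gamma$ in $L^2(M\setminus U)$ and $L^2(\partial U)$ by $C\|d_0\gamma\|$.

On each normal ray, apply $\int_0^{4r_0}\xi^2dr\le4\int_0^{4r_0}r^2\xi'^2dr$ to $\xi=|\gamma|-|\gamma|_{r=4r_0}$. This gives
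$$\int_{r<\eta}\frac{|\gamma|^2}{r^2}\le(C_0+C\eta)\|d_0\gamma\|^2\qquad(\eta\le4r_0).$$
Hence, for a fixed small $\eta<r_0$,
$$\|\gamma/\rho\|\lesssim\|d_0\gamma\|,\qquad\|\gamma/\rho\|_{L^2(r<\eta)}\le C_0\|d_0\gamma\|. \tag{15}$$

The penalties depend on $\tau$ only through $d_0^*a$. Its derivative in a direction $\tau'\in B_0$ is at most $C|\tau'||[\sigma,a]|\lesssim\varepsilon|\tau'|$ pointwise. So $\partial_\tau\mathcal F=0$ and (15) imply
$$|\ell(\tau'\sigma)|\lesssim\varepsilon^2\|\gamma\||\tau'|\lesssim\varepsilon^{1/2}L_1|\tau'|. \tag{16}$$

**Test 1: gauge transformations.** Take $a'=\varepsilon^2(d_0\gamma+[a,\gamma])$, so that $\ell(a')=0$. By (13),
$$|[a,\gamma]|\lesssim\varepsilon^{1/2}\big(|d_0\gamma|+|\gamma|/\rho\big).$$
The first term of (14) is thus $(1+o(1))L_1^2$.

Integration by parts in the fibres expresses $Pa'$ as the integral of $\gamma$ against the kernels $\varepsilon^{-1}(D^*W_j)(z/\varepsilon)+O(\varepsilon^{-1/2})$, supported in $r<\varepsilon$. By (15), $\|Pa'\|_\varepsilon\le C_0L_1$.

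Since $d^*\beta_l=0$, we have $d_0^*(\Phi_0\beta_l)=O(\varepsilon\rho^{-2})$. Together with the bound on $[a,\gamma]$, this gives $|\Pi a'|\lesssim\varepsilon^{3/2}L_1$. Therefore
$$L_1\le C_0L_2+o(1)L_3. \tag{17}$$

**Test 2: displacements.** Decompose
$$p=k+\partial_uh_u[u']+k_0e_4,$$
with $k$ admissible and $k_0$ locally constant. In case (A), $u'$ is the projection of $p^N$ to $\ker J$. In case (B), $u'=0$. In both, $|u'|+\sup|k_0|\lesssim\|p\|$.

The variation $(\delta u,\delta h)=(u',k)$ changes $G_{u,h,\omega}$ by its Lie derivative along a vector field $X$. This field is tangent to the $(z,t)$-fibres and supported in $r\le2r_0$, where $\kappa$ is constant. Near $\Gamma$ it is
$$X=\Lambda_u^{-1}\big(p-k_0e_4+\partial_u\Lambda_u[u']z\big).$$
The penalties do not depend on $u$ or $h$, and $\mathcal G$ is stationary under this variation. Invariance of $\mathcal E$ under simultaneous pullback of connection and metric therefore gives $\ell(\iota_XF_{\mathbf A})=0$.

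Extend $k_0$ to a function $\vartheta$, locally constant on $U$, with $d\vartheta\in B_0$. Gauge invariance gives $\ell(\sigma\,d\vartheta+\vartheta\,d_{\mathbf A}\Phi_0)=0$. Hence, by (16), the field
$$a'=\varepsilon\iota_XF_{\mathbf A}-\vartheta\,d_{\mathbf A}\Phi_0=\varepsilon\iota_XF_{\mathbf A}+\varepsilon\vartheta\big(\iota_{\partial_t}F_0+[\Psi_0,a]\big)$$
satisfies $|\ell(a')|\le o(1)L_1L_2$.

Let $\chi_\eta$ be a radial cutoff equal to $1$ near $\Gamma$ and supported in $r<\eta$. By (13),
$$a'=\varepsilon\chi_\eta\,p^jZ_j^\varepsilon+a'',$$
where $a''$ is linear in $p(q)$, $u'$ and $k_0$, with coefficients $\varepsilon\,O(|u|\rho^{-2}+\rho^{-3/2})$. Consequently
$$\|a''\|\le o(1)\varepsilon^{1/2}L_2,\qquad\|Pa'-p\|_\varepsilon\le o(1)L_2,\qquad|\Pi a'|\lesssim\varepsilon^{3/2}L_2 .$$

In $\varepsilon^2\langle d_0\gamma,\chi_\eta p^jZ_j^\varepsilon\rangle$, freeze the metric at $z=0$ and integrate by parts in the fibres. The metric error and the term containing $d\chi_\eta$ are $o(1)L_1L_2$. By Lemma 4(b) and (15), the remaining term is at most $C_0\lambda^{1/4}L_1L_2$. Thus (14) gives
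$$L_2\le\big(C_0\lambda^{1/4}+o(1)\big)L_1+o(1)L_3. \tag{18}$$

**Test 3: cohomology.** Choose $\tau'\in B_0$ and $\omega'\in B_1$ of size $\lesssim|\mu|$ such that $\tau'+\omega'$ has harmonic part $\sum\mu_l\beta_l$.

The shear $t\mapsto t+\int\omega'$ carries $(\mathbf A,G_{u,h,\omega})$ to $(\mathbf A+\Psi\omega',G_{u,h,\omega+\omega'})$. Since $\partial_\omega\mathcal G=0$, we get $\ell(\Psi\omega')=0$. Take
$$a'=\varepsilon^{3/2}\Psi\omega'+\varepsilon^{1/2}\sigma\tau'=\varepsilon^{1/2}\Phi_0(\omega'+\tau')+\varepsilon^{3/2}\psi\omega' .$$
This form vanishes on the fibres of $U$, so $Pa'=0$. Also
$$\Pi a'=\varepsilon\big(\mu+o(1)|\mu|\big),\qquad\|a'\|\lesssim\varepsilon^{1/2}|\mu| .$$
Now (14) and (16) give
$$L_3\lesssim L_1. \tag{19}$$

Combining (17)–(19) yields $L_1\le(C_0\lambda^{1/4}+o(1))L_1$. If $\lambda_*$ is below an absolute constant, then $L_1=0$. Hence $L_2=L_3=0$ and $\ell=0$. ∎

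Push $\mathbf A$ forward by $T_{h_u+h,\omega}\circ S_u$. This map covers a diffeomorphism of $M$ isotopic to the identity, so we obtain a $C^2$ critical point of $\mathcal E(\cdot\,;G_u)$ on $\mathfrak g$. By elliptic regularity in local Coulomb gauges, it is gauge equivalent to a smooth one.

By (1), (6) and (11), $\mathcal R(a)-\mathcal R_0\to0$ in $L^2$ and $(h,\omega)\to0$ in $C^1$. With (7), this gives:

$(*)$ *As $\varepsilon\to0$, the energy measure of this solution is weakly asymptotic to $c_\lambda$ times the projection to $M$ of the $G_u$-volume measure of the graph of $h_u$.*

## 6. Proofs of the theorems

### Proof of Theorem 1

Use (P1) and (A). If $\ker J=0$, choose a minimum of $\mathcal F$ on $\mathbb T$.

In general, take a Gromoll–Meyer pair $(\mathcal W,\mathcal W^-)$ for $\mathfrak a$ in an arbitrarily small ball about $0$ [C, Ch. I, §5]. Thus $\mathcal W$ is a compact neighbourhood of $0$ with no other critical point, $\mathcal W^-$ is its closed exit set for the negative gradient flow, and $H_*(\mathcal W,\mathcal W^-)$ gives the critical groups.

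Let $\chi_*(u)$ equal $1$ near $0$ and be supported in the interior of $\mathcal W$. Put
$$\widetilde{\mathcal F}=\mathfrak a+\chi_*\,(\mathcal F/c_\lambda-\mathfrak a)\quad\text{on }\mathcal W\times\mathbb T.$$
By (12), for small $\varepsilon$ all its critical points lie in the interior of $\{\chi_*=1\}$, where they are critical points of $\mathcal F$.

If there were none, every negative gradient trajectory would leave $\mathcal W\times\mathbb T$. This set would then deformation retract onto its exit set $\mathcal W^-\times\mathbb T$. That contradicts $H_*(\mathcal W,\mathcal W^-)\otimes H_*(\mathbb T)\ne0$.

So $\mathcal F$ has critical points with $u\to0$ as $\varepsilon\to0$, uniformly in $\lambda$. Proposition 9 gives the solutions, and $(*)$ gives conclusion 3.

By (13), $\varepsilon a=O(\varepsilon^{1/2})$ on $M$, with $s-n$ derivatives in $(q,z/\varepsilon)$ on bounded sets of $z/\varepsilon$. By Lemma 4(a), $\Phi^\lambda$ has a uniformly nondegenerate zero at $0$ and is uniformly bounded away from zero off each neighbourhood of $0$. The implicit function theorem shows that $\Phi_0+\varepsilon\psi$ vanishes transversally, exactly on a graph $z=\varepsilon y(q)$ with $\|y\|_{C^{s-n}}\lesssim\varepsilon^{1/2}$.

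On each normal fibre near $\Gamma$, the map $T_{h_u+h,\omega}\circ S_u$ is $\Lambda_u$ followed by a translation. Here $\Lambda_u\to1$ and $h_u+h\to0$. This proves conclusions 1 and 2 with $s-n$ derivatives. Since $\lambda_*$ does not depend on $s$, we may let $s\to\infty$ slowly as $\varepsilon\to0$. ∎

### Proof of Theorem 2

Choose a compact connected smooth domain containing $\bar\Omega$ in its interior. Modify the metric, bundle and nonvanishing section to be products in a thin boundary collar, and take the double.

The doubled $\Gamma$ is visible, by the Künneth formula for the critical groups of $\mathfrak a(u_1)+\mathfrak a(u_2)$. Apply the preceding proof with (P2) and (A), taking $v$ supported in the collar. Restrict the solutions to $\Omega$. ∎

### Proof of Theorem 3

After a rotation of $\mathbb R^n$, the germ $\Sigma$ is the graph of a map $\mathsf h:\mathbb R^m\to\mathbb R^3\times\mathbb R$ vanishing to second order at $0$. Here $m\ge2$. We embed a magnified piece of $\Sigma$ in data of type (B).

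**The reference data.** Let $M=(\mathbb R^m/10\mathbb Z^m)\times S^3$, with $\mathfrak g$ trivial. The projection $S^3\subset\mathbb R^4\to\mathbb R^3$ defines a section vanishing transversally on $\Gamma$, the two tori over the poles. Give $S^3$ a metric $g'$ that is flat near the poles, and put
$$g=\big(1+b(q)\varsigma(z)\big)dq^2+g' .$$
Here $\varsigma\ge0$ equals $|z|^2$ near each pole, and $b\ge0$ vanishes for $|q|\le4$ but not identically.

Then $\Gamma$ is totally geodesic, with second variation $\int(|\nabla h|^2+m\,b|h|^2)$. So $\ker J=0$. Choose any potential (P2).

Let $h_u(q)$ be $u^{-1}\mathsf h(uq)$ times a cutoff equal to $1$ for $|q|\le2$ and supported in $|q|<3$. Use this on one torus, and set $h_u=0$ on the other. This family is smooth in $u$, and $h_0=0$. Let $\Gamma_u\subset M$ be the graph of $h_u^N$. We change the metric away from $|q|<1$ to make the graph of $h_u$ stationary.

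**Vertical variations.** Over $|q|<2$, minimality of $\Sigma$ implies that
$$Y=\frac{\nabla h_u^4}{\sqrt{1+|\nabla h_u^4|^2}}$$
is divergence free on $\Gamma_u$. Since $m\ge2$, the Poincaré lemma gives a primitive of $\iota_Y\mathrm{vol}_{\Gamma_u}$. Cutting off this primitive produces a divergence-free field $Y_u$, equal to $Y$ for $|q|\le1$ and supported in $|q|<2$. It is smooth in $u$, and $Y_0=0$.

Let $w_u$ be the one-form dual to $Y_u/\sqrt{1-|Y_u|^2}$, and put $\theta_u=\chi\,\pi^*(w_u-dh_u^4)$. This form vanishes over $|q|\le1$. For the metric $g+(dt+\theta_u)^2$, the volume in (B) is
$$\int_{\operatorname{graph}(h_u^N+h^N)}\sqrt{1+|w_u+dh^4+\omega|^2}.$$
Its first variation in $(h^4,\omega)$ is $\int_{\Gamma_u}(dh^4+\omega)(Y_u)$. This vanishes, because $Y_u$ is divergence free and supported in a ball on which $\omega$ is exact.

**Normal variations.** Write the first variation in $h^N$ as $\int\langle\xi_u,h^N\rangle dq$. The field $\xi_u$ vanishes over $|q|<1$, and $\xi_0=0$. Let $j_u\,dq$ be the volume element of the graph of $h_u$ for this metric. Set
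$$f_u=-\chi\,\frac{\langle\xi_u,z-h_u^N\rangle}{m\,j_u},\qquad G_u=e^{2f_u}\big(g+(dt+\theta_u)^2\big).$$
The function $f_u$ vanishes on $\Gamma_u$. The conformal factor therefore cancels the normal first variation and leaves the vertical one unchanged. Thus (B) holds, and $G_u$ is Euclidean over $\{|q|<1,\ r<r_0\}$.

**The solutions.** Fix a small $u>0$, minimise $\mathcal F(u,\cdot)$ on $\mathbb T$, and apply Proposition 9. On $\{|q|<1,\ r<r_0\}$ we obtain critical points of the Euclidean functional $E_{\varepsilon,0}$. By $(*)$, their energy measures converge to the projection of $2\pi\mathcal H^m|_{u^{-1}\Sigma}$.

Before pushing forward, $\Phi=\Phi_0+\varepsilon\psi$. By (3) and (13),
$$\int(1-|\Phi|)^2\lesssim\varepsilon^2\int\rho^{-2}\lesssim\varepsilon^2 .$$
The explicit BPS profile and (13) also give, for $r\le r_0$,
$$|\Phi|\le1-c\varepsilon\rho^{-1}+C\varepsilon\rho^{-1/2}.$$
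Hence $|\Phi|\le1$ in a fixed neighbourhood of $\Gamma$, whose image contains a fixed ball about the origin. Restrict to that ball and dilate by $u$. This replaces $\varepsilon$ by $u\varepsilon$ and $u^{-1}\Sigma$ by $\Sigma$, and proves the first assertion.

**A nonminimal limit.** Take
$$\Sigma=\{z_1+\mathrm it=(q_1+\mathrm iq_2)^2,\ z_2=z_3=0\}.$$
This is a holomorphic curve times $\mathbb R^{m-2}$, so it is minimal. Its projection is the saddle $z_1=q_1^2-q_2^2$ times $\mathbb R^{m-2}$, whose mean curvature is nonzero wherever $q_1^2\ne q_2^2$.

The limit measure has a smooth positive density on this submanifold and no absolutely continuous part. The only rectifiable varifold with this weight has nonzero first variation in the direction of the mean curvature. It is not stationary. ∎
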